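# The bipartite Erdős–Gyárfás function: asymptotically sharp exponents and the exact quadratic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r(K_{n,n},K_{s,t},q)$ be the least number of colours in an edge-colouring of $K_{n,n}$ in which every $K_{s,t}$ receives at least $q$ colours. We determine the exponent of this function up to an additive error $O(\log s/s)$, uniformly for all $t\ge s$ and all $q$. The local lemma exponent is asymptotically correct when $t\le 3s$, but not in general. We obtain the same accuracy for the Erdős–Gyárfás function $f(n,p,q)$. We also prove the conjecture of Li, Broersma and Wang on the exact quadratic threshold, and improve their bounds just below it.

## 1. Introduction

A set $E$ of coloured edges has $\rho(E)=|E|-\#\{\text{colours on }E\}$ *repetitions*. For $2\le s\le t$ and $1\le R<st$, put
$$r(n;s,t,R)=r(K_{n,n},K_{s,t},\,st-R+1).$$
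This is the least number of colours in a colouring of $K_{n,n}$ in which every $K_{s,t}$ has fewer than $R$ repetitions. Write $H=\lfloor (s+t)/2\rfloor$. Logarithms are to base 2.

### Previous results

Axenovich, Füredi and Mubayi [1, Theorem 3.2] used the local lemma to prove that, for $s,t\ge2$,
$$r(n;s,t,R)=O\big(n^{(s+t-2)/R}\big).\tag{1}$$
Bennett, Delcourt, Li and Postle [3] improved this by a factor $(\log n)^{1/R}$ when $R\nmid s+t-2$.

To my knowledge, the best lower bounds are those of Li, Broersma and Wang [9].

* They showed that the least $q$ giving quadratic growth lies between $st-H+2$ and $st-H+4$. They conjectured that it is $st-H+2$ [9, Conjecture 8.2]. At that value their general lower bound is $\Omega(n^{3/2})$.
* For $R=H$ they proved $\Omega(n^{2-2/\lfloor s/2\rfloor})$ when $t\le s+1$, and $\Omega(n^{4/3})$ when $t\ge s+2\ge5$, with two exceptions. They asked whether the first bound is tight for $s=t$ [9, Problem 8.3].
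* They nearly matched (1) for special families of parameters, for instance with exponents of the form $\frac{j}{j-1}(1-\frac1k)$.

The situation is similar for $f(n,p,q)$, the least number of colours on $K_n$ such that every $K_p$ receives at least $q$ colours. Erdős and Gyárfás [6] proved $f(n,p,q)=O(n^{(p-2)/R})$, where $R=\binom p2-q+1$. The colour energy method [10, 7, 2] gives nearly matching lower bounds for special families. The lack of a general lower bound is noted in [3].

### New results

If $R<t$, define integers $m$ and $x$ by
$$t=m(t-R)+x,\qquad 0\le x<t-R.\tag{2}$$
Thus $x=mR-(m-1)t$. Put
$$\beta(s,t,R)=\min\Big\{2,\ \ \frac{s+t}{R},\ \ 1+\frac1m+\frac{s}{mx}\Big\},$$
where the third term is omitted if $R\ge t$ or $x=0$.

**Theorem 1.** There is an absolute constant $C$ such that, for all $2\le s\le t$, all $1\le R<st$ and all sufficiently large $n$,
$$n^{\beta(s,t,R)-C\log s/s}\ \le\ r(n;s,t,R)\ =\ O\big(n^{\beta(s,t,R)}\big).$$

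If $t\le 3s$, then $\beta=\min\{2,(s+t)/R\}$. Indeed, the third term exceeds 2 when $m=1$. When $m\ge2$, the number $(s+t)/R$ is a weighted average of the third term and $\frac m{m-1}$, and $\frac{s+t}R>\frac43\cdot\frac{m+1}m\ge\frac m{m-1}$.

For larger $t$ the third term matters. For $t=20s$ and $R=12s$, the exponent tends to $13/8$ as $s\to\infty$, whereas the exponent in (1) tends to $7/4$.

**Corollary 2.** There is an absolute constant $C$ such that, for all $p\ge4$, all $2\le q\le\binom p2$ and all sufficiently large $n$,
$$f(n,p,q)\ge n^{\min\{2,\;p/R\}-C\log p/p},\qquad\text{where } R=\tbinom p2-q+1 .$$

These error terms are optimal up to the logarithm. For Theorem 1, take $s=t=R$ in (1). For Corollary 2, recall that $f(n,p,p-1)=n^{o(1)}$ [5]. The two results do not give the exact exponent for fixed parameters, and for some of the special families above the earlier bounds have a smaller error.

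At the quadratic threshold we prove sharper statements.

**Theorem 3.** Let $2\le s\le t$.

(a) $r(K_{n,n},K_{s,t},st-H+2)=\Theta(n^2)$.

(b) If $s\ge3$, then $r(K_{n,n},K_{s,t},st-H+1)=\Omega\big(n^{2-1/\lfloor s/3\rfloor}\big)$.

Part (a) proves Conjecture 8.2 of [9]. Together with (1), it determines the quadratic threshold for every $K_{s,t}$. Part (b) answers Problem 8.3 of [9] negatively for $s=6,7$ and all $s\ge9$.

The proof of Theorem 1 builds on two earlier ideas. Taking unions of rooted structures comes from Bukh and Conlon [4]. Repeated doubling at logarithmic cost comes from work on the Brown–Erdős–Sós problem by Sárközy and Selkow [11] and by Janzer, Methuku, Milojević and Sudakov [8]. Here doubling is carried out at arbitrary real exponents, using an invariant that survives all overlaps between the two halves. A continuity argument then controls the sizes of the two sides separately.

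**Notation.** The sides of $K_{n,n}$ are $A$ and $B$, and $c$ is the colouring. An edge set $E$ covers $a(E)$ vertices of $A$ and $b(E)$ vertices of $B$. For real $s,t,R$, we call $E$ an *$(s,t,R)$-configuration* if $a(E)\le s$, $b(E)\le t$ and $\rho(E)\ge R$. The function $\rho$ is monotone, and superadditive on disjoint edge sets. Edges of auxiliary multigraphs are called *links*.

## 2. The upper bound in Theorem 1

By (1) and the trivial bound $n^2$, only the third term needs proof. So let $R<t$, $m\ge2$ and $x\ge1$. We show that a coloured $K_{s,t}$ with at least $R$ repetitions contains a $K_{s,(m+1)x}$ with at least $mx$ repetitions. Applying (1) to this smaller graph then gives the bound.

Let $T$ be the side of size $t$. List each colour class in some order, and choose exactly $R$ pairs of consecutive edges from these lists. For each pair, join the two ends in $T$ by a link, allowing loops and parallel links. If $T'\subseteq T$ spans $R'$ links, then the corresponding $K_{s,|T'|}$ has at least $R'$ repetitions.

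The multigraph has $mu+x$ vertices and $(m-1)u+x$ links, where $u=t-R>x$. It suffices to show that whenever $u>x$ we can pass to a submultigraph with $u$ replaced by $u-1$.

There are at least $u$ tree components and fewer than $(m+1)u$ vertices. So some tree component has at most $m$ vertices. Delete it. Vertices now outnumber links by $u-1\ge1$, so some vertex has degree at most one. Delete that vertex and exactly one link, taking its own link if it has one. Repeat this last operation until $m$ vertices have been deleted in total. Exactly $m-1$ links have then been deleted. ∎

## 3. Proof of Theorem 3

Constants in this section depend on $s$ and $t$. Consider a colouring with at most $n^2/d$ colours, where $d$ is at least a large constant. Assume that every $K_{s,t}$ has fewer than $H$ repetitions.

**Passing to a proper colouring.** Let $M=t+3\ge5$. Consider the maximal monochromatic stars centred in $A$ that have at least $M$ leaves. No two share two leaves, since that would give a $K_{2,t}$ with at least $t\ge H$ repetitions. Their leaf sets $L$ therefore satisfy $\sum|L|(|L|-1)\le n^2$, so these stars contain at most $n^2/4$ edges. Delete these edges, and do the same for stars centred in $B$.

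By König's theorem, each remaining colour class splits into at most $M$ matchings. Regard these matchings as the colours, which cannot increase the number of repetitions of any set. Delete the classes with fewer than $d/(4M)$ edges. At least $n^2/4$ edges remain.

Call an ordered pair $(vb,ab')$ of distinct edges of the same colour *rich* if at least $st+1$ colours appear at both $v$ and $a$, where $v,a\in A$. There are $\Omega(dn^2)$ pairs of equally coloured edges, and at most $stn^2$ of them are not rich. So there are $\Omega(dn^2)$ rich pairs.

A set of at most $st$ edges containing a rich pair $(vb,ab')$ can gain a repetition in either of two ways.

* (I) Add another edge of the colour of the pair. This uses at most one new vertex on each side.
* (II) Add two edges, at $v$ and $a$, of a common colour not yet used. This uses at most two new vertices, both in $B$.

Applying (I) $s-\ell$ times and then (II) $\lfloor (t-s)/2\rfloor$ times gives the following.

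(∗) If $\ell\le s$, an $(\ell,\ell,\ell-i)$-configuration containing a rich pair extends to an $(s,t,H-i)$-configuration.

**Proof of (a).** A rich pair is a $(2,2,1)$-configuration. Hence, for a large constant $d$, every colouring with at most $n^2/d$ colours has a $K_{s,t}$ with at least $H-1$ repetitions. ∎

**Proof of (b).** Let $k=\lfloor s/3\rfloor$ and $d=Dn^{1/k}$, where $D$ is a large constant. We derive a contradiction.

Some $v\in A$ is the first vertex of $\Omega(dn)$ rich pairs $(vb,ab')$. For each such pair, draw a link $bb'$ with label $a$. Since the colouring is proper:

* there are no loops;
* a link is determined by its edge $ab'$;
* at most two links with a given label meet a given vertex.

The edges $ab'$ avoid $v$ and repeat the colours of edges at $v$. So a set of $\ell\ge1$ links with $i$ labels and $j$ vertices gives an $(i+1,j,\ell)$-configuration containing a rich pair. Pass to a bipartite submultigraph of minimum degree $\Omega(d)$.

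Suppose that three distinct paths of length at most $k-1$ have the same ends. Their union is connected and has more than one cycle. It therefore has $\ell\le3k-3$ links and at most $\ell-1$ vertices, giving an $(\ell+1,\ell-1,\ell)$-configuration. Applying (II) and then (∗) gives $H$ repetitions, a contradiction.

In particular, when $k\ge2$ at most two links join any two vertices. So for every $k\ge1$ there are $\Omega(d^k)=\Omega(D^kn)$ paths of length $k$ from a fixed vertex. Assign to each the pair (last label, last vertex) in $A\times B$. Each pair arises from at most four paths: there are at most two choices of the last link, and at most two for the rest.

For large $D$ we obtain at least $2n$ pairs. Viewed as a graph on $A\cup B$, they contain a cycle. So they include $(a',b),(a,b),(a,b')$ with $a\ne a'$ and $b\ne b'$.

Take three corresponding paths. Their union is connected and has $\ell\le 3k\le s$ links. The first two paths create a cycle, so the union has at most $\ell$ vertices. The last links of the second and third paths have the same label. These links are distinct, because $b$ and $b'$ lie on the same side of the bipartite multigraph. So there are at most $\ell-1$ labels. We obtain an $(\ell,\ell,\ell)$-configuration, and (∗) gives a contradiction. ∎

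## 4. Prices and rooted sets

Vertices and colours are both called *points*. An edge $ab$ has the three points $a,b,c(ab)$. Let $P(E)$ be the set of points of the edges in $E$.

Given $\lambda,\mu\ge0$, the *price* $\pi$ of a point is $\lambda$ for a vertex of $A$, $\mu$ for a vertex of $B$, and 1 for a colour. In a *payment* by $E$, each edge of $E$ distributes at most one unit among its three points, in nonnegative real amounts. A point is *paid* if it receives at least its price.

We say that $E$ is *rooted at $Z$* if some payment by $E$ pays every point of $P(E)\setminus Z$. Summing the payments then gives
$$\rho(E)\ge\lambda\big(a(E)-|Z\cap A|\big)+\mu\big(b(E)-|Z\cap B|\big)-|Z|.\tag{3}$$

We use two observations.

**Pairs.** Two distinct edges of the same colour can pay that colour and also distribute one unit arbitrarily among their four ends. If the first edge gives a total of $y$ to its ends and the second gives $1-y$, they give $1-y$ and $y$, respectively, to the colour.

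**Merging.** Given payments by $E$ and $E'$, use the first on $E$ and the second on $E'\setminus E$. Every point receives at least what it had from $E$. Every point outside $P(E)$ receives what it had from $E'$. In particular, a union of sets rooted at $Z$ is rooted at $Z$.

Call $E$ *$(Z,k)$-buildable* if its edges can be ordered so that every initial segment, including $\emptyset$ and $E$, is rooted at some superset of $Z$ of size at most $k$. For $Z=\emptyset$ we say *$k$-buildable*.

**Lemma 4.** A union of $(Z,k)$-buildable sets, each rooted at $Z$, is $(Z,k)$-buildable.

*Proof.* Concatenate the orderings and omit repeated edges. An initial segment is a union of some whole sets and an initial segment of one further set. Merge their payments. ∎

Let
$$\Sigma=(0,1]\cup\{1+1/j: j=1,2,\dots\}.$$
Consider positive reals $s,t,R,\alpha,\varepsilon,\Lambda$ with $\varepsilon\le\frac12$ and $\Lambda\ge1$ that satisfy
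$$\alpha+\varepsilon\le\frac{s+t}R\le2,\qquad R\le\Lambda\min\{s,t\},\qquad \Big[\frac{\max\{s,t\}}R,\frac{s+t}R\Big]\cap\Sigma\ne\emptyset.\tag{4}$$

**Proposition 5.** There is a positive integer $K=K(\Lambda,\varepsilon)=O(\Lambda\log(1/\varepsilon))$, with an absolute implied constant, such that the following holds. Assume (4), let $N$ be a positive integer, and let $n\ge n_0(N,\Lambda,\varepsilon)$. For every colouring of $K_{n,n}$ with at most $n^\alpha$ colours, and all $\lambda,\mu\ge0$ with $\lambda s+\mu t=R$, some $K$-buildable set has more than $N$ edges.

## 5. Proof of Proposition 5

The hypotheses are symmetric in the two sides, so assume $\lambda\ge\mu$. Suppose, for a contradiction, that every $K$-buildable set has at most $N$ edges. In this section, constants in $\Omega(\cdot)$ depend only on $N$ and $K$, and constants in $O(\cdot)$ are absolute.

### 5.1 Cleaning

Perform the following operations for as long as possible.

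* If a colour has a positive number of remaining edges, but fewer than $n^{2-\alpha}/100$, delete them.
* If a vertex has lost at least $n/10$ edges through the first operation, delete it.

The first operation removes at most $n^2/100$ edges in total. So at most $n/10$ vertices are deleted on each side. The remaining graph $G$ has minimum degree at least $0.8n$. Any two vertices on the same side have at least $0.6n$ common neighbours. Every colour of $G$ has at least $n^{2-\alpha}/100\ge n^\varepsilon/100$ edges.

### 5.2 States and moves

A *state* with *debt* $\theta\ge0$, *exponent* $\eta$ and *cost* $k$ consists of:

* a set $Z$ of points;
* a set $S$ of $\Omega(n^\eta)$ vertices of $G$, all on one side;
* for each $u\in S$, a $(Z,k)$-buildable set $E_u$ with a payment that pays every point of $P(E_u)\setminus(Z\cup\{u\})$ and, unless $u\in Z$, gives $u$ at least $\pi(u)-\theta$.

The *trivial state* on a side uses all vertices of $G$ on that side, with $Z=E_u=\emptyset$. It has exponent 1, cost 0, and debt equal to the price of that side. Since $|S|\le n$, it suffices to construct a state of exponent at least $1+\varepsilon$.

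A *fan* with $h$ *blades* has $3h+1$ positions: a centre $z$, and $u_i,u_i',z_i$ for $1\le i\le h$. The positions $u_i,u_i'$ are occupied by vertices on the side of $S$, and $z,z_i$ by vertices on the other side. Blade $i$ consists of two edges $u_iz$ and $u_i'z_i$ of $G$ of the same colour. All $2h$ edges must be distinct, but vertices and colours may otherwise coincide.

A *move* is specified by the following data.

* A number $\ell\in\{1,2\}$ and a number of blades $h\ge\ell$. The positions $u_1,\dots,u_\ell$ are the *inputs*.
* A set $F$ of other positions, called *free*. All remaining positions are *fixed*.
* An *output*, which is an input or a free position, and a number $\theta'\ge0$.

We require that each blade can distribute at most one unit among its four positions so that every input receives $\theta$ and every free position receives its price, except that the output may be short by $\theta'$.

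**Lemma 6.** Suppose that $k'=k+4h+1\le K$, and that $\eta\ge\varepsilon/2$ if $\ell=2$. Then the move produces a state on the side of the output, with debt $\theta'$, cost $k'$ and exponent
$$\eta'=\ell\eta+|F|-\alpha h.$$

*Proof.* Count fans whose inputs are distinct vertices of $S$ and whose edges avoid $E_{u_1},\dots,E_{u_\ell}$. Each of these sets has at most $N$ edges. There are $\Omega(n^{\ell\eta})$ choices for the inputs. There are then $\Omega(n)$ choices for $z$, $\Omega(n)$ for each other $u_i$, and $\Omega(n^{2-\alpha})$ for each edge $u_i'z_i$. This gives $\Omega(n^{\ell\eta+3h+1-\ell-\alpha h})$ fans.

By pigeonhole, $\Omega(n^{\eta'})$ of them agree at all fixed positions. Keep only these fans, and let $Z'$ consist of $Z$ and the vertices in the fixed positions.

For such a fan $\Phi$, with output vertex $v$, let $E(\Phi)$ be the union of its edges with $E_{u_1},\dots,E_{u_\ell}$. Merge the payments of the sets $E_{u_i}$. This pays all their points outside $Z$ other than the inputs, and each input outside $Z$ is short by at most $\theta$. The edges of the fan are new, so they can pay their colours and carry out the distribution of the move. Now every point of $P(E(\Phi))\setminus Z'$ is paid, except that $v$ may be short by $\theta'$. A point occupying several positions receives the sum of their shares, so coincidences do no harm. In particular, $E(\Phi)$ is rooted at $Z'\cup\{v\}$.

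Let $Y$ be the set of points of $\Phi$, so $|Y|\le4h+1$. The sets $E_{u_i}$ and the edge set of $\Phi$ are all $(Z\cup Y,k')$-buildable and rooted at $Z\cup Y$. By Lemma 4, $E(\Phi)$ is $(Z\cup Y,k')$-buildable, and hence $(Z'\cup\{v\},k')$-buildable.

By Lemma 4 again, the union of all the sets $E(\Phi)$ with a given output $v$ is $K$-buildable. It thus has at most $N$ edges, so at most $N^{2h}$ fans have output $v$. Hence there are $\Omega(n^{\eta'})$ distinct outputs. Choosing one fan for each gives the new state. ∎

If $\mu\le\frac12$, apply to the trivial state on $A$ the one-blade move with $F=\{z,z_1\}$, output $u_1$ and $\theta'=\lambda$. The new exponent is $3-\alpha\ge1+\varepsilon$, and we are done. From now on, $\lambda\ge\mu>\frac12$.

### 5.3 Amplifying a gap

Put $\delta=1-\alpha\mu$, $\kappa=\lceil t/s\rceil$ and $L=5\kappa$. We have
$$\mu\le\frac R{s+t}\le\frac1{\alpha+\varepsilon},\qquad (1-\alpha\lambda)s+\delta t=s+t-\alpha R>0,\qquad \kappa\le\frac{s+t}s.$$
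Together with (4), these give
$$\delta\ge\varepsilon/2,\qquad 1-\alpha\lambda\ge-\kappa\delta,\qquad \lambda\le\Lambda,\qquad \kappa\le2\Lambda,\qquad \kappa\mu\le\Lambda.\tag{5}$$

The *gap* of a state is $g=\eta-\alpha\theta$, so $g\le\eta$. All moves below waste nothing, in the sense that $\theta'=\ell\theta+\sum_{v\in F}\pi(v)-h$. If $F$ has $F_A$ positions in $A$ and $F_B$ in $B$, the new gap is therefore
$$g'=\ell g+(1-\alpha\lambda)F_A+\delta F_B.\tag{6}$$
All debts below are at most $\lambda$. We use three short moves.

**Reduction**, for $\theta>1$. One blade gives its unit to $u_1$, which is the output, and $F=\emptyset$. The debt falls by 1 and the gap is unchanged.

**Transfer**, for a state on $B$ with $1-\mu\le\theta\le1$. One blade gives $\theta$ to $u_1$ and $1-\theta$ to $u_1'$, which is the output and the only free position. The new debt is $\theta+\mu-1$ and the gap rises by $\delta$.

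**Doubling**, for $\theta\le1$. There are two blades and two inputs, and each blade gives $\theta$ to its input.

* If $1-\theta>\pi(z)$, the first blade also pays $z_1$, which is then free. In either case it gives what remains to $z$. This amount is at most $\pi(z)$, because $\pi(z)>\frac12$.
* The second blade spends its remaining $1-\theta$ on $z,z_2,u_2'$ in that order, bringing each up to its price before moving on. Since $\pi(z_2)+\pi(u_2')=\lambda+\mu>1$, one of them is left short. The first such position is the output. It and its predecessors in this list are free.

In a doubling $F_A\le3$, so (5) and (6) give $g'\ge2g-3\kappa\delta$.

**Claim.** A state of cost $O(\Lambda)$, debt at most $\lambda$ and gap at least $4\kappa\delta$ leads to a contradiction.

*Proof.* In each round, reduce until $\theta\le1$ and then double. A round costs $O(\Lambda)$ and at least doubles $g-3\kappa\delta$, which starts at $\kappa\delta\ge\varepsilon/2$ or more. In particular, $\eta\ge\varepsilon/2$ at every doubling. After $\lceil\log(4/\varepsilon)\rceil$ rounds we have $\eta\ge g\ge2$. ∎

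**Case 1: $\mu\ge1-1/L$.** Start from the trivial state on $B$, whose gap is $\delta$, and make $L-1$ transfers. If $\mu\ge1$, precede each transfer by at most $\mu$ reductions to ensure $\theta\le1$. If $\mu<1$, the debt before the $i$th transfer is $1-i(1-\mu)\ge1-\mu$, so the transfer is allowed. The final gap is $L\delta$, and the cost is $O(L(1+\mu))=O(\Lambda)$ by (5). The Claim applies.

### 5.4 Long fans

It remains to treat $\frac12<\mu<1-1/L$. Within this subsection, define the integer $m$ and the real number $w$ by
$$\frac{m-1}m<\mu\le\frac m{m+1},\qquad w=m(1-\mu)-\mu.$$
Then $2\le m<L$ and $0\le w<1-\mu<\lambda$.

For a state on $A$, consider a fan with $m$ blades in which $z,z_1,\dots,z_m$ are free. The blades can pay all these positions and split an additional $w$ arbitrarily among $u_1,u_2,u_1'$. Indeed, blade $i$ pays $z_i$ and has $1-\mu>w$ left. The first two blades hand out the desired amounts. The total remainder $m(1-\mu)-w=\mu$ goes to $z$. This gives two more moves.

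**Long reduction**, for $\theta\ge w$. Take $\ell=1$ and give $w$ to the output $u_1$. The debt falls by $w$, and the exponent changes by $m+1-\alpha m$.

**Long doubling**, for $\theta\le w$. Take $\ell=2$ and give $\theta$ to $u_1$.

* If $2\theta\ge w$, give $w-\theta$ to $u_2$ and make it the output. Then $\theta'=2\theta-w$ and $\eta'=2\eta+m+1-\alpha m$.
* Otherwise give $\theta$ to $u_2$, and give $w-2\theta$ to $u_1'$, which is free and is the output. Then $\theta'=\lambda+2\theta-w$ and $\eta'=2\eta+m+2-\alpha m$.

Let $j=\lceil L/(m+1)\rceil$. Note that $j+1$ long moves cost $O(L)=O(\Lambda)$ in total.

**Case 2: $jw\le\lambda$.** Apply $j$ long reductions to the trivial state on $A$. By (5) and (6), the resulting gap is
$$1-\alpha\lambda+j(m+1)\delta\ge(L-\kappa)\delta=4\kappa\delta.$$
The Claim applies.

**Case 3: $jw>\lambda$.** Here we track $g^*=\eta-\theta/\lambda\le\eta$ instead of $g$. Put
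$$\xi=m+1-\alpha m+w/\lambda.$$
A long reduction replaces $g^*$ by $g^*+\xi$. A long doubling replaces it by $2g^*+\xi$.

We show that $\xi\ge\varepsilon$. Since $(s+t)/R\le1/\mu<1+1/(m-1)$, the element of $\Sigma$ supplied by (4) is at most $1+1/m$. Hence $mt\le(m+1)R$. Using $\lambda s+\mu t=R$, we get
$$\big((m+1)\lambda+w\big)R-m\lambda(s+t)=(\lambda-\mu)\big((m+1)R-mt\big)\ge0.$$
So $m+1+w/\lambda\ge m(s+t)/R\ge m(\alpha+\varepsilon)$, which gives $\xi\ge m\varepsilon$.

Start from the trivial state on $A$, where $g^*=0$. In each round, make long reductions until $\theta\le w$, and then make a long doubling. At most $j$ reductions are needed, so a round costs $O(\Lambda)$. The first round includes a reduction because $\lambda>w$. Hence $\eta\ge g^*\ge\varepsilon$ at every doubling. After $\lceil\log(2/\varepsilon)\rceil$ rounds we have $\eta\ge2$, a contradiction.

In every case the total cost is $O(\Lambda\log(1/\varepsilon))$, independently of $N$. Choosing $K$ to be at least this bound proves Proposition 5. ∎

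## 6. Controlling both sides

**Proposition 7.** There is an absolute constant $C_0\ge1$ such that the following holds. Assume (4) and put $k=C_0\Lambda\log(1/\varepsilon)$. For large $n$, every colouring with at most $n^\alpha$ colours contains an $(s+k,t+k,R-k)$-configuration.

*Proof.* Take $K$ from Proposition 5. Put $s'=\lceil s\rceil+2K+1$, $t'=\lceil t\rceil+2K$ and $N=s't'$. Fix the colouring. Say that an edge set has *type A* if $a=s'$ and $b\le t'$, and *type B* if $b=t'$ and $a\le s'$.

Let $I$ be the segment $\{(\lambda,\mu):\lambda,\mu\ge0,\ \lambda s+\mu t=R\}$. Let $I_A$ and $I_B$ be the sets of points of $I$ for which there is a $K$-buildable set of type A and of type B, respectively.

* We have $I_A\cup I_B=I$. Indeed, take the shortest initial segment with $a=s'$ or $b=t'$ of the set given by Proposition 5.
* Both sets are closed. There are finitely many edge sets, orderings and root sets, and the payments by an edge set form a compact set.
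* Both sets are nonempty. When $\lambda=0$, a star centred in $B$ is 1-buildable, because each edge can pay its own colour. The case $\mu=0$ is symmetric.

Since $I$ is connected, some $(\lambda,\mu)$ admits $K$-buildable sets $X$ of type A and $Y$ of type B. Let $X_i$ and $Y_j$ be their initial segments.

Start with $(i,j)=(|X|,0)$. While $j<|Y|$, increase $j$ by one if $a(X_i\cup Y_{j+1})\le s'$, and otherwise decrease $i$ by one. In the latter situation $a(X_i\cup Y_j)=s'$, and $i>0$ because $a(Y)\le s'$. So $a(X_i\cup Y_j)\in\{s'-1,s'\}$ throughout. The value $b(X_i\cup Y_j)$ starts at most $t'$, ends at least $t'$, and changes by at most one per step. At some step it equals $t'$.

By merging, that union $X_i\cup Y_j$ is rooted at a set of at most $2K$ points. By (3), it has at least $\lambda s+\mu t-2K=R-2K$ repetitions. Choose $C_0$ so that $k\ge2K+2$. ∎

Let $e(s,t,R)$ be the supremum of those $\alpha\ge0$ such that, for all large $n$, every colouring with at most $n^\alpha$ colours contains an $(s,t,R)$-configuration. Put
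$$\tau(s)=20C_0\,\frac{\log s}s.$$

**Lemma 8.** Let $2\le s\le t$ and $R\ge(s+t)/2$. If $\big[\frac tR,\frac{s+t}R-\tau(s)\big]$ contains a point of $\Sigma$, then $e(s,t,R)\ge\frac{s+t}R-\tau(s)$.

*Proof.* Write $\tau=\tau(s)$. The interval is nonempty, so $\tau R\le s$. Take $\Lambda=4R/s$, $\varepsilon=1/s$ and $\alpha=\frac{s+t}R-\tau$. In Proposition 7 we then have $k=\tau R/5\le s/5$. Thus $R+k\le\Lambda(s-k)$, and
$$2\ge\frac{s+t-2k}{R+k}\ge\frac{s+t}R-\frac{4k}R=\alpha+\frac\tau5\ge\alpha+\varepsilon.$$
Also $(t-k)/(R+k)\le t/R$. So $(s-k,t-k,R+k)$ satisfies (4), and Proposition 7 applies. ∎

## 7. The lower bound in Theorem 1

Two simpler constructions handle the parameters for which the small side contributes little. The first is a standard counting argument; compare [9, Theorem 1.10].

**Lemma 9.** Fix integers $m\ge2$ and $y\ge0$, and let $\alpha<m/(m-1)$. For large $n$, every colouring with at most $n^\alpha$ colours contains an $(m,y,\lfloor y(m-1)/m\rfloor)$-configuration avoiding any given set of edges of bounded size.

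*Proof.* By convexity, there are $\Omega(n^{2m-(m-1)\alpha})$ ordered $m$-tuples of distinct, permitted, equally coloured edges. Of these, $\Omega(n^{m-(m-1)\alpha})$ have the same sequence of ends in $A$, and this number tends to infinity. Their union is therefore an arbitrarily large edge set on at most $m$ vertices of $A$, in which each colour present appears at least $m$ times. Take $y$ of its edges, one colour class after another. They use at most $\lceil y/m\rceil$ colours. ∎

The second is modelled on the balanced rooted trees of [4].

**Lemma 10.** Let $0<\alpha<1$, and let $s\ge1/\alpha+2$ and $t\ge1$ be integers. For large $n$, every colouring with at most $n^\alpha$ colours contains an $(s,t,(t-5\sqrt t)/\alpha)$-configuration.

*Proof.* Put $y=\lceil\sqrt t\rceil$ and $h=\lceil y/\alpha\rceil-1$, so that $y\le h<y/\alpha$. Use the prices $\lambda=0$ and $\mu=h/y\in[1,1/\alpha)$.

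Fix distinct $a_1,\dots,a_s\in A$. The maps $b\mapsto c(a_1b)$ and $b\mapsto c(a_2b)$ define two partitions of $B$. Repeatedly delete any class of either partition that has fewer than $n^{1-\alpha}/4$ remaining vertices. At least $n/2$ vertices survive. Hence there are $\Omega(n^{y-(y-1)\alpha})$ sequences $b_1,\dots,b_y$ of distinct vertices with
$$c(a_1b_i)=c(a_1b_{i+1})\quad(i\text{ odd}),\qquad c(a_2b_i)=c(a_2b_{i+1})\quad(i\text{ even}).$$
These $y-1$ pairs of edges are pairwise disjoint.

Split $[0,h)$ into $h$ half-open unit intervals, and associate $J_i=[(i-1)\mu,i\mu)$ with $b_i$. For $1\le i<y$, the unit intervals containing the numbers $i\mu$ are distinct, and the $i$th of them lies in $J_i\cup J_{i+1}$. Let the $i$th pair of edges pay its colour, and give $b_i$ and $b_{i+1}$ the lengths of the intersections of this unit interval with $J_i$ and $J_{i+1}$.

Each of the other $h-y+1$ unit intervals lies within a single $J_i$. If $r_i$ of them lie in $J_i$, then $r_i\le\mu\le s-2$. Add the edges $a_3b_i,\dots,a_{r_i+2}b_i$, each giving its unit to $b_i$. Every $b_i$ is now paid.

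By pigeonhole, $\Omega(n^{y-\alpha h})$ sequences have the same colours on the added edges, and this number tends to infinity. Their edge sets are all rooted at one set $Z$ of at most $h$ colours. Add these sets one at a time until their union covers more than $t-y$ vertices of $B$. It then covers at most $t$. By (3), its number of repetitions is at least
$$\mu(t-y)-h=\mu t-2h\ge\frac{t-t/y-2y}\alpha\ge\frac{t-5\sqrt t}\alpha.\qquad∎$$

**Proof of the lower bound.** Write $\tau=\tau(s)\ge20/s$. We may assume $\tau\le1$, since otherwise the bound is trivial for large $C$. In particular, $s\ge20$. If $R\le(s+t)/2$, the bound follows from Theorem 3(b) and monotonicity in $R$. So let $R>(s+t)/2$. It suffices to prove
$$e(s,t,R)\ge\beta(s,t,R)-13\tau.$$

*Case 1: $R\ge t$.* We show, for every $R\ge t$, that $e(s,t,R)\ge\frac{s+t}R-7\tau$.

If $s/R\ge\tau$, apply Lemma 8, noting that $t/R\in\Sigma$. Otherwise
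$$\frac{\sqrt t}R\le\frac1{\sqrt R}\le\sqrt{\frac\tau s}\le\tau,$$
so $\alpha:=(t-5\sqrt t)/R$ satisfies $\frac{s+t}R-6\tau\le\alpha<1$. If $\alpha<\tau$, there is nothing to prove. If $\alpha\ge\tau$, then $1/\alpha+2\le s$ and Lemma 10 applies.

Now let $R<t$, and take $m,x$ from (2). Then $m\ge2$ and $t/R\le m/(m-1)$.

*Case 2: $m>1/(3\tau)$.* By Case 1,
$$e(s,t,R)\ge e(s,t,t)\ge\frac{s+t}t-7\tau\ge\frac{s+t}R-\frac2m-7\tau\ge\frac{s+t}R-13\tau.$$

*Case 3: $m\le1/(3\tau)$.* Then $m\le s/3$. If $\frac{s+t}R\ge\frac m{m-1}+\tau$, apply Lemma 8. So assume
$$\frac{s+t}R-\frac m{m-1}=\frac{s-x/(m-1)}R<\tau.\tag{7}$$

Put $x'=\max\{x,s\}$. We first check that $(m+1)x'\le t$. For $x'=x$ this follows from (2). If $x<s$, then $m\ge3$, because $m=2$ would give $x=2R-t>s$. Then (7) gives $s/(2t)<\tau\le1/(3m)$, so $t>3ms/2\ge(m+1)s$.

Next we claim that
$$e\big(s-m,\,(m+1)x',\,mx'\big)\ \ge\ 1+\frac1m+\frac{s-m}{mx'}-2\tau\ \ge\ 1+\frac1m+\frac s{mx'}-3\tau.\tag{8}$$
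The second inequality holds because $1/x'\le1/s\le\tau$. For the first, there are two possibilities.

* If $\frac{s-m}{mx'}\ge2\tau$, use Lemma 8 with $1+1/m\in\Sigma$. Its hypotheses hold because $x'\ge s$ and $\tau(s-m)\le2\tau$.
* Otherwise use Lemma 9 with $m+1\le s-m$ in place of $m$. It gives the lower bound $1+1/m$, which suffices.

Let $\alpha>0$ be smaller than both $m/(m-1)$ and the right side of (8). For large $n$, a colouring with at most $n^\alpha$ colours contains an $(s-m,(m+1)x',mx')$-configuration. Add an edge-disjoint configuration from Lemma 9, with $y=t-(m+1)x'$. The union covers at most $s$ vertices of $A$ and $t$ vertices of $B$. Its number of repetitions is at least
$$mx'+\Big\lfloor\frac{(m-1)(t-(m+1)x')}m\Big\rfloor=\Big\lfloor\frac{(m-1)t+x'}m\Big\rfloor\ge R.$$
Therefore
$$e(s,t,R)\ge\min\Big\{\frac m{m-1},\ 1+\frac1m+\frac s{mx'}\Big\}-3\tau.$$
By (7), the first term in the minimum exceeds $\beta-\tau$. If $x'=x$, the second term is at least $\beta$. If $x'=s$, it equals $1+2/m\ge m/(m-1)$. So $e(s,t,R)\ge\beta-4\tau$, which completes the proof of Theorem 1. ∎

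**Proof of Corollary 2.** Put $s=\lfloor p/2\rfloor$ and $t=\lceil p/2\rceil$. If $R\ge st$, then $p/R=O(1/p)$ and the bound is trivial. Otherwise, restricting a colouring of $K_n$ to a balanced complete bipartite subgraph gives
$$f(n,p,q)\ge r(\lfloor n/2\rfloor;s,t,R).$$
Since $t\le3s$, we have $\beta(s,t,R)=\min\{2,p/R\}$. Apply Theorem 1 and enlarge $C$. ∎

## References

1. M. Axenovich, Z. Füredi and D. Mubayi, On generalized Ramsey theory: the bipartite case, *J. Combin. Theory Ser. B* 79 (2000), 66–86.
2. J. Balogh, S. English, E. Heath and R. A. Krueger, Lower bounds on the Erdős–Gyárfás problem via color energy graphs, arXiv:2102.11466.
3. P. Bennett, M. Delcourt, L. Li and L. Postle, On generalized Ramsey numbers in the non-integral regime, arXiv:2212.10542.
4. B. Bukh and D. Conlon, Rational exponents in extremal graph theory, *J. Eur. Math. Soc.* 20 (2018), 1747–1757.
5. D. Conlon, J. Fox, C. Lee and B. Sudakov, The Erdős–Gyárfás problem on generalized Ramsey numbers, arXiv:1403.0250.
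6. P. Erdős and A. Gyárfás, A variant of the classical Ramsey problem, *Combinatorica* 17 (1997), 459–467.
7. S. Fish, C. Pohoata and A. Sheffer, Local properties via color energy graphs and forbidden configurations, arXiv:1810.09019.
8. O. Janzer, A. Methuku, A. Milojević and B. Sudakov, Power saving for the Brown–Erdős–Sós problem, *Discrete Analysis* 2025:5.
9. X. Li, H. Broersma and L. Wang, Growth rates of the bipartite Erdős–Gyárfás function, arXiv:2111.00879.
10. C. Pohoata and A. Sheffer, Local properties in colored graphs, distinct distances, and difference sets, *Combinatorica* 39 (2019), 705–714.
11. G. N. Sárközy and S. Selkow, An extension of the Ruzsa–Szemerédi theorem, *Combinatorica* 25 (2005), 77–84.
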